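\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\numberwithin{equation}{section}

\title{Sharp Dimension Reduction by H\"older Embeddings into Euclidean Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact metric space of capacity dimension $n$ and finite Assouad dimension $D$. For every $\alpha>1$ we construct a Lipschitz embedding of $X$, with $1/\alpha$-H\"older inverse, whose image has Assouad dimension at most $q=n+(D-n)/\alpha$ and lies in the Euclidean space of dimension $\max\{2n+1,\lfloor q\rfloor+1\}$. Both numbers are optimal for all $n$, $D$ and $\alpha$. This is the sharp form of a theorem of Colvin, and it replaces his Hilbert space target by $\R^{2n+1}$.

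We also remove the doubling hypothesis from Colvin's theorem, and characterise the compact spaces that are H\"older equivalent to subsets of $\R^{2n+1}$ of Assouad dimension at most $q$ for every $q>n$.
\end{abstract}

\tableofcontents

\section{Introduction}

Classical dimension theory shows that an $n$-dimensional space can be placed in Euclidean space so that it looks no larger than it is.

\begin{thm}[Szpilrajn, Eilenberg; see {\cite[Theorem VII 5]{HW}}]\label{classical}
A separable metric space of topological dimension at most $n$ is homeomorphic to a subset of $\R^{2n+1}$ of Hausdorff dimension at most $n$.
\end{thm}

This homeomorphism comes with no control on distances. We are interested in control of the following kind.

\begin{defn}
A map $f$ between metric spaces is \emph{$(\alpha,\beta)$-bi-H\"older} if, for some $C$ and all $x,y$,
\[
C^{-1}d(x,y)^\alpha\le d(f(x),f(y))\le Cd(x,y)^\beta .
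\]
Spaces related by such a bijection, for some $\alpha,\beta>0$, are \emph{H\"older equivalent}. The \emph{H\"older dimension} of $X$ is the infimum of the Hausdorff dimensions of the spaces H\"older equivalent to $X$.
\end{defn}

Colvin introduced H\"older dimension and proved a counterpart to Theorem~\ref{classical}. It uses capacity dimension, a metric version of topological dimension recalled in Section~\ref{secdefs}. For compact spaces this is the same as Nagata dimension.

\begin{thm}[Colvin \cite{Col}]\label{colvin}
If $X$ is compact and doubling, with capacity dimension $n$, then for each $q>n$ there is a bi-H\"older map of $X$ into $\ell^2$ whose image has finite Hausdorff $q$-measure.
\end{thm}

His exponents are $(2Q,1/(4Q))$, where $Q=(n+2)(\log_2L)/(q-n)$ and $L$ is a sufficiently large doubling constant for $X$. He raised the problem of replacing $\ell^2$ by a Euclidean space. Kovalev \cite{Kov} has since proved that a space of finite upper box dimension has integer H\"older dimension, and that the infimum may be restricted to subsets of Euclidean spaces. He uses the embedding theorem of Foias and Olson \cite{FO} (see also \cite{MR}), so the dimension of the target is governed by box dimension and not by $n$.

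We find the best target and the best exponents. We also control the Assouad dimension $\dim_A$ of the image. For compact spaces this is at least the upper box dimension $\overline{\dim}_B$, which is at least the Hausdorff dimension $\dim_H$. (Under arbitrary homeomorphisms, Assouad dimension was minimised by Luukkainen \cite{Luu}.) The following consequence applies, for instance, to boundaries of hyperbolic groups.

\begin{cor}\label{cormain}
Let $X$ be a compact doubling space of capacity dimension at most $n$; for example, a compact locally self-similar space of topological dimension $n$. For every $q>n$, there is a Lipschitz embedding of $X$ in $\R^{2n+1}$, with H\"older inverse, whose image has Assouad dimension at most $q$.
\end{cor}

Our main theorem gives the exact relation between the exponent and the dimension.

\begin{thm}\label{thmmain}
Let $X$ be a compact metric space of capacity dimension at most $n$ and Assouad dimension at most $D$, where $n\le D<\infty$. Let $\alpha>1$, put
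\[
q=n+\frac{D-n}{\alpha},
\]
and let $N$ be an integer with $N\ge2n+1$ and $N>q$. Then there are $c>0$ and $f\colon X\to\R^N$ such that $\dim_Af(X)\le q$ and
\begin{equation}\label{eqholder}
c\,d(x,y)^\alpha\le|f(x)-f(y)|\le d(x,y)\qquad(x,y\in X).
\end{equation}
Moreover, every non-empty $E\subseteq X$ satisfies
\begin{equation}\label{eqhaus}
\dim_Hf(E)\le n+\frac{\dim_HE-n}{\alpha}.
\end{equation}
\end{thm}

Thus, for $n<q<D$, the ratio of the two H\"older exponents falls from order $(q-n)^{-2}$ to $(D-n)/(q-n)$. The bounds in Theorem~\ref{thmmain} are the best possible in terms of $n$, $D$ and $\alpha$, even if one asks only about Hausdorff dimension.

\begin{thm}\label{thmsharp}
For each integer $n\ge0$ and real $D\ge n$, there is a compact space $X$ of capacity dimension $n$ and Assouad dimension $D$ with the following property. Let $\alpha\ge1$ and $c>0$, and let $f\colon X\to Y$ be a continuous map to a metric space with $d(f(x),f(y))\ge c\,d(x,y)^\alpha$. Then $\dim_Hf(X)\ge q=n+(D-n)/\alpha$. If $Y=\R^N$, then $N\ge2n+1$ and $N>q$.
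\end{thm}

The upper exponent in \eqref{eqholder} cannot exceed $1$ when $X$ contains a line segment. Nor can we allow $\alpha=1$, since a ball in the Heisenberg group has no bi-Lipschitz embedding in Euclidean space \cite[Theorem 7.1]{Sem}.

If we keep Colvin's target, then doubling is not needed.

\begin{thm}\label{thmhilbert}
Let $X$ be any compact metric space of capacity dimension at most $n$, and let $\alpha>1$. Then some $f\colon X\to\ell^2$ satisfies \eqref{eqholder} and \eqref{eqhaus}.
\end{thm}

So in Theorem~\ref{colvin} one can replace doubling by $\dim_HX<\infty$, which is clearly necessary. For Euclidean targets we also find necessary and sufficient hypotheses. They involve the \emph{power capacity dimension} of Definition~\ref{defcap}, in which the Lebesgue number of a cover need only be a power of its mesh.

\begin{thm}\label{thmchar}
For a compact metric space $X$ and an integer $n\ge0$, the following are equivalent.
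\begin{enumerate}[(a)]
\item $\overline{\dim}_BX<\infty$, and $X$ has power capacity dimension at most $n$.
\item $X$ is H\"older equivalent to a doubling space of capacity dimension at most $n$.
\item For every $q>n$, $X$ is H\"older equivalent to a subset of $\R^{2n+1}$ of Assouad dimension at most $q$.
\item $X$ is H\"older equivalent to a space of upper box dimension less than $n+1$.
\end{enumerate}
\end{thm}

In particular, if $\overline{\dim}_BX<\infty$, then the infima of $\dim_A$ and of $\overline{\dim}_B$ over the H\"older class of $X$ both equal the power capacity dimension.

The map in Theorem~\ref{thmmain} has the form $f=(g,h)$. In Section~\ref{seclight} we build a Lipschitz map $g\colon X\to\R^n$ whose fibres break into small pieces at every scale and behave like sets of dimension at most $D-n$. In Section~\ref{secdigits} we build $h$, which labels these pieces by points of a Cantor set of dimension $(D-n)/\alpha$. The labels must fade out along the walls of certain grids in $\R^n$. This can spoil $n$ coordinates of $h$ at once, which is why $h$ needs at least $n+1$ coordinates.

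Several ideas come from earlier work. Cheeger and Kleiner \cite{CK} introduced Lipschitz light maps and used the components of preimages to construct embeddings. Cantor digits that disappear along walls are modelled on Laakso's spaces \cite{Laa}. David \cite{Dav} proved that every snowflake of a space of Nagata dimension $n$ has a Lipschitz light map to $\R^n$. Our $g$ is Lipschitz for the original metric, at the cost of a logarithmic loss in lightness. The flattening step that achieves this is in the spirit of Bate's perturbations of Lipschitz maps \cite{Bat}. The moment estimate in Lemma~\ref{spread} adapts the method of local nondeterminism \cite{Ber}. We prove everything that we need from these circles of ideas.

The proof of Theorem~\ref{thmchar} does not give optimal exponents, so the following remains open.

\begin{q}
What are the best exponents in Theorem~\ref{thmchar}(c) when $X$ is not doubling?
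\end{q}

\section{Covers, chains and grids}\label{secdefs}

Throughout, $X$ is a compact metric space with more than one point. Balls are closed, $\R^n$ carries the maximum norm, $\R^0$ is a point, and $\|\cdot\|$ is the supremum norm. A set is \emph{$r$-separated} if distinct points of it are more than $r$ apart. An \emph{$\ell$-chain} is a finite sequence whose consecutive points are at most $\ell$ apart. The \emph{$\ell$-components} of a set are the classes of points joined by $\ell$-chains within that set.

Recall that $\dim_AX\le D$ if, for each $\zeta>0$ and all $0<r<R$, every set of diameter at most $R$ is covered by $C_\zeta(R/r)^{D+\zeta}$ sets of diameter at most $r$. For $t\ge1$, let $\nu(t)$ be the largest size of an $r$-separated subset of a ball of radius $tr$, over all $r>0$. Then $\dim_AX\le D$ if and only if $\nu(t)\le C'_\zeta t^{D+\zeta}$ for each $\zeta>0$. A space is doubling exactly when its Assouad dimension is finite.

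\begin{defn}\label{defcap}
An \emph{$(n,\ell,r)$-cover} of $X$ is a cover by open sets of diameter at most $r$, coloured with $0,\dots,n$, such that distinct members of one colour are disjoint and every ball of radius $\ell$ lies in a member.

The \emph{capacity dimension} of $X$ is the least $n$ such that, for some $\sigma>0$, there are $(n,\sigma r,r)$-covers for all small $r$; see \cite{BL}. The \emph{power capacity dimension} is the least $n$ such that, for some $\kappa\ge1$, there are $(n,r^\kappa,r)$-covers for all small $r$.
\end{defn}

Power capacity dimension is plainly invariant under H\"older equivalence. A variant with logarithmic losses is studied in \cite{Fuk}.

\begin{lem}\label{bumps}
Suppose that $X$ has an $(n,2\ell,r)$-cover.
\begin{enumerate}[(a)]
\item There is a finite family $\mathcal P(r)$ of $1/\ell$-Lipschitz functions $\varphi\colon X\to[0,1]$ with $\diam\{\varphi>0\}\le r$, such that at each point at most $n+1$ of them are non-zero and at least one equals $1$.
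\item There is a $1/\ell$-Lipschitz map $u^r\colon X\to[0,1]^n$ such that every $\ell$-chain $\Gamma$ with $\diam u^r(\Gamma)<1$ has diameter at most $r$.
\end{enumerate}
\end{lem}

\begin{proof}
For each member $V$, put $\varphi_V=\min\{1,(\dist(\cdot,X\setminus V)/\ell-1)_+\}$, with $\varphi_X=1$. If $V\ne V'$ have the same colour and $\varphi_V(x),\varphi_{V'}(y)>0$, then $d(x,y)>\ell$. By compactness only finitely many $\varphi_V$ are non-zero, and (a) follows.

Let $u_i$ be the maximum of the $\varphi_V$ of colour $i$, and put $u^r=(u_1,\dots,u_n)$. Suppose $\diam u^r(\Gamma)<1$. If some $u_i$ with $i\ge1$ takes the value $1$ on $\Gamma$, then it is positive on all of $\Gamma$. Otherwise $u_0=1$ on $\Gamma$. In either case the $\ell$-chain $\Gamma$ stays in one member of the cover.
\end{proof}

The \emph{grid} $G=G(\omega,t)$ is the partition of $\R^n$ into half-open cubes of side $\omega$ whose vertices have coordinates in $\omega(\Z+t)$. The \emph{depth} of $z\in\R^n$ is
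\[
\rho_G(z)=\min_i\dist(z_i,\omega(\Z+t)),
\]
with $\rho_G=\omega/2$ if $n=0$. For an integer $P\ge1$ we have two elementary facts.
\begin{enumerate}[(G1)]
\item Each $z$ has depth less than $\omega/(2P)$ in at most $n$ of the grids $G(\omega,a/P)$, $1\le a\le P$. Indeed, each coordinate accounts for at most one such grid.
\item If $\omega'\le\omega$ are integer powers of $P+1$, then $\omega(\Z+a/P)\subseteq\omega'(\Z+a/P)$. Thus $G(\omega',a/P)$ refines $G(\omega,a/P)$.
\end{enumerate}

\begin{defn}
Let $g\colon X\to\R^n$ be continuous. We call $g$ \emph{$(\ell,\delta)$-light} if every $\ell$-chain $\Gamma$ with $\diam g(\Gamma)\le\ell$ has diameter at most $\delta$.

The \emph{$(G,\ell)$-sheets} over a cube $Q\in G$ are the $\ell$-components of $g^{-1}(Q)$. A \emph{$(G,\ell)$-digit} is a function $\chi=w\cdot(\psi\circ g)$ on $X$. Here the \emph{bit} $w\colon X\to\{0,1\}$ is constant on each sheet, and the \emph{cut-off} $\psi\colon\R^n\to[0,1]$ is Lipschitz and vanishes at points of depth zero.
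\end{defn}

The sheets partition $X$, and points of different sheets over one cube are more than $\ell$ apart. If $g$ is $(\ell,\delta)$-light and $G$ has side at most $\ell$, then every sheet has diameter at most $\delta$.

\begin{lem}\label{digit}
If $\chi$ is a $(G,\ell)$-digit with cut-off $\psi$, then every $\ell$-chain $\Gamma$ satisfies $\diam\chi(\Gamma)\le\Lip(\psi)\diam g(\Gamma)$.
\end{lem}

\begin{proof}
If $g(\Gamma)$ lies in one cube, then $w$ is constant on $\Gamma$. Otherwise every point of $g(\Gamma)$ is within $\diam g(\Gamma)$ of a point of depth zero, so $0\le\chi\le\Lip(\psi)\diam g(\Gamma)$ on $\Gamma$.
\end{proof}

\section{Construction of a light Lipschitz map}\label{seclight}

In Sections~\ref{seclight}--\ref{secprops}, $X$ has capacity dimension at most $n$. Choose $\sigma\in(0,1)$ so that $X$ has $(n,2\sigma r,r)$-covers for \emph{all} $r>0$. This is possible because $\{X\}$ serves when $r\ge\diam X$. Take $\mathcal P(r)$ and $u^r$ from Lemma~\ref{bumps}, with $\ell=\sigma r$. Our scales will be
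\[
\delta_k=2^{-k^2}.
\]
Constants, $O(\cdot)$ and $o(\cdot)$ terms, and the meaning of ``large $k$'' depend only on $n$, $\sigma$ and, where they occur, $D$, $\nu$, $\alpha$, $N$. None of these changes when the metric is rescaled.

\subsection{Cutting the fibres at one scale}

Adding a large multiple of $\delta u^\delta$ to a Lipschitz map makes it light at scale $\delta$, but multiplies its Lipschitz constant. We cannot afford that infinitely often. Instead, we first force every long chain in a fibre through a region where the map is nearly constant. In that region a small perturbation cuts the chain.

\begin{lem}\label{cut}
Let $0<\eta\le\min\{\sigma,2^{-n},1/20\}$, $r>0$ and $\ell=\eta^{4n+9}r$. Let $g\colon X\to\R^n$ be $1$-Lipschitz and $u\colon X\to[0,1]$ be $1/r$-Lipschitz. Then there is $g'\colon X\to\R^n$ with
\[
\|g'-g\|\le\eta r,\qquad\Lip g'\le\Lip g+6\eta/\sigma,
\]
such that every $\ell$-chain $\Gamma$ with $\diam g'(\Gamma)\le\ell$ has $\diam u(\Gamma)<1$.
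\end{lem}

\begin{proof}
Put $P=\eta^{4n+3}r$ and $t=\eta^4P$, so that $\ell=\eta^2t$. Let $\phi$ be the increasing homeomorphism of $\R$ that satisfies $\phi(s+P)=\phi(s)+P$, equals $\eta^2s$ for $|s|\le\eta P$, and is affine on $[\eta P,P-\eta P]$. Let $\Phi$ act by $\phi$ on each coordinate of $\R^n$. It is $(1+4\eta)$-Lipschitz and moves points by at most $\eta P$.

Let $\gamma\colon[0,1]\to[0,P]^n$ be a constant-speed polygonal path with vertex set $[0,P]^n\cap t\Z^n$, each vertex being used once. Its length is at most $(2\eta^{-4})^nP\le\eta^2r$, so $v=\gamma\circ u$ is $\eta^2$-Lipschitz. Define
\[
g'=\Phi\circ(g+v)-v+\eta t\,u^t.
\]
Then $\|g'-g\|\le\eta P+\eta t\le\eta r$, and
\[
\Lip g'\le(1+4\eta)(\Lip g+\eta^2)+\eta^2+\eta/\sigma\le\Lip g+6\eta/\sigma.
\]

Suppose that $\Gamma$ is an $\ell$-chain with $\diam g'(\Gamma)\le\ell$ on which $u$ takes both values $0$ and $1$. Fix $z\in g'(\Gamma)$. There are $s\in[0,1]$ and $p\in P\Z^n$ with $|z+\gamma(s)-p|\le t$. There is also $x\in\Gamma$ with $|u(x)-s|\le\ell/r$, and hence $|v(x)-\gamma(s)|\le\eta^2\ell$. Therefore
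\[
|\Phi(g(x)+v(x))-p|=|g'(x)+v(x)-\eta tu^t(x)-p|\le t+\ell+\eta^2\ell+\eta t\le2\eta^4P.
\]
By the definition of $\Phi$, this forces $|g(x)+v(x)-p|\le2\eta^2P$. Since $g+v$ is $2$-Lipschitz, $|g+v-p|\le\eta P$ on $B(x,2t)$. It follows that $\Phi\circ(g+v)-v$ is $3\eta^2$-Lipschitz on this ball.

Now $\diam\Gamma\ge r>2t$. Follow $\Gamma$ from $x$, in a suitable direction, to its first point outside $B(x,t)$. This gives an $\ell$-chain $\Gamma'\subseteq B(x,2t)$ with $\diam\Gamma'>t$. However,
\[
\eta t\diam u^t(\Gamma')\le\ell+3\eta^2\cdot4t=13\eta^2t<\eta t.
\]
As $\ell\le\sigma t$, this contradicts Lemma~\ref{bumps}(b).
\end{proof}

\begin{lem}\label{onescale}
Put $A_1=n(4n+9)+1$, and let $\eta>0$ be small in terms of $n$ and $\sigma$. If $\delta>0$ and $g\colon X\to\R^n$ is $\frac12$-Lipschitz, then there is an $(\eta^{A_1}\delta,\delta)$-light map $g'$ with $\|g'-g\|\le\delta$ and $\Lip g'\le\Lip g+6n\eta/\sigma$.
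\end{lem}

\begin{proof}
Put $r_i=\eta^{(4n+9)(i-1)}\sigma\delta$. For $i=1,\dots,n$ in turn, apply Lemma~\ref{cut} with $r=r_i$ and with $u$ the $i$th coordinate of $u^\delta$. The Lipschitz constants stay below $1$, and the final map $g'$ satisfies the two stated inequalities.

Let $\ell=\eta^{A_1}\delta\le r_{n+1}/2$, and let $\Gamma$ be an $\ell$-chain with $\diam g'(\Gamma)\le\ell$. The steps after the $i$th move the map by at most $2\eta r_{i+1}\le r_{i+1}/4$. So the $i$th map sends $\Gamma$ to a set of diameter at most $r_{i+1}$. This holds for each $i$, so $\diam u^\delta(\Gamma)<1$. Lemma~\ref{bumps}(b) gives $\diam\Gamma\le\delta$.
\end{proof}

\subsection{Making the fibres small}

\begin{lem}\label{spread}
Suppose $\diam X\le1$ and $\dim_AX\le D$, where $n\le D<\infty$, and fix $B>0$. There are numbers $2\le Z_k\le2^{2k(D-n)+o(k)}$ such that the following holds for large $k$. Given $g\colon X\to\R^n$ and a $\delta_k$-separated set $Y\subseteq X$, there is $\xi\colon X\to\R^n$ with
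\[
\|\xi\|\le2(n+1)k^{-B}\delta_{k-1},\qquad\Lip\xi\le4(n+1)k^{1-B}/\sigma,
\]
such that, for every $y_0\in Y$,
\[
Z(y_0):=\#\{y\in Y\cap B(y_0,8\delta_{k-1}):|(g+\xi)(y)-(g+\xi)(y_0)|\le8\delta_k\}\le Z_k.
\]
\end{lem}

\begin{proof}
Let $r$ run over the $2k$ numbers $\delta_k,2\delta_k,4\delta_k,\dots,\delta_{k-1}$, and put
\[
\xi=k^{-B}\sum_r\sum_{\varphi\in\mathcal P(r)}r\,\varphi\,\xi_{r,\varphi},
\]
where the vectors $\xi_{r,\varphi}$ are independent and uniform in $[0,1]^n$. The bounds on $\|\xi\|$ and $\Lip\xi$ always hold.

Fix $y_0$, and take any $y_1,\dots,y_p\in Y\cap B(y_0,8\delta_{k-1})$. Let $E_i$ be the event that $y_i$ is counted by $Z(y_0)$, and put $\Delta_i=\max\{\delta_k,\dist(y_i,\{y_0,\dots,y_{i-1}\})\}$. We claim that
\begin{equation}\label{eqlnd}
\mathbb P(E_1\cap\dots\cap E_i)\le(128k^B\delta_k/\Delta_i)^n\,\mathbb P(E_1\cap\dots\cap E_{i-1}).
\end{equation}
This is trivial if $\Delta_i=\delta_k$. Otherwise choose a scale $r$ with $\Delta_i/8\le r<\Delta_i$, and $\varphi\in\mathcal P(r)$ with $\varphi(y_i)=1$. Then $\varphi$ vanishes at $y_0,\dots,y_{i-1}$. Condition on all the vectors except $\xi_{r,\varphi}$. This decides $E_1,\dots,E_{i-1}$, while $E_i$ confines $\xi_{r,\varphi}$ to a cube of side $16k^B\delta_k/r$. This proves \eqref{eqlnd}.

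Given the earlier points, at most $i\nu(2^j)$ choices of $y_i$ have $\Delta_i\le2^j\delta_k$. So the sum over $y_i$ of the factor in \eqref{eqlnd} is at most $p\Theta_k$, where
\[
\Theta_k=(256k^B)^n\sum_{j=0}^{2k+2}2^{-jn}\nu(2^j)\le2^{2k(D-n)+o(k)}.
\]
Summing over $y_p,\dots,y_1$ in that order gives $\mathbb E[Z(y_0)^p]\le(p\Theta_k)^p$. Hence $\mathbb P(Z(y_0)>2p\Theta_k)\le2^{-p}$. Take $p=k^3$ and $Z_k=2k^3\Theta_k$. Since $\#Y\le\nu(1/\delta_k)=2^{O(k^2)}$, a union bound completes the proof.
\end{proof}

\subsection{Passing to the limit}

Put $A=2A_1+1$ and $\ell_k=k^{-A}\delta_k$.

\begin{prop}\label{light}
Let $\diam X\le1$ and let $k_0$ be large. There is a $1$-Lipschitz map $g\colon X\to\R^n$ that is $(\ell_k,\delta_k)$-light for every $k\ge k_0$.

If $\dim_AX\le D$, where $n\le D<\infty$, we may also arrange that, for $k\ge k_0$, every $\ell_k$-separated set $E$ satisfies
\begin{equation}\label{eqcount}
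\diam E\le4\delta_{k-1}\ \text{ and }\ \diam g(E)\le\delta_k\implies\#E\le M_k.
\end{equation}
Here $M_k\ge2$ does not depend on $k_0$, and $\log_2M_k=2k(D-n)+o(k)$.
\end{prop}

\begin{proof}
Start with $g_{k_0-1}=0$. Given $g_{k-1}$, take a maximal $\delta_k$-separated set $Y_k$, and obtain $\xi_k$ from Lemma~\ref{spread} with $B=A+3$. If no bound on $\dim_AX$ is assumed, put $\xi_k=0$ instead. Obtain $g_k$ by applying Lemma~\ref{onescale} to $g_{k-1}+\xi_k$, with $\eta=k^{-2}$ and $\delta=\delta_k$. Step $k$ adds $O(k^{-2})$ to the Lipschitz constant, so all these maps are $\frac12$-Lipschitz when $k_0$ is large.

We have $\|g_{k+1}-g_k\|\le2(n+1)k^{-A-3}\delta_k+\delta_{k+1}\le\ell_k/2$. Thus the $g_k$ converge to a map $g$ with $\|g-g_k\|\le\ell_k$. As $g_k$ is $(k\ell_k,\delta_k)$-light and $k\ge3$, the map $g$ is $(\ell_k,\delta_k)$-light.

For \eqref{eqcount}, note that $\|g-(g_{k-1}+\xi_k)\|\le2\delta_k$. Assign to each point of $E$ a point of $Y_k$ within $\delta_k$ of it. Any two assigned points are within $8\delta_{k-1}$ of each other, and their images under $g_{k-1}+\xi_k$ are within $7\delta_k$. So at most $Z_k$ points are assigned, each at most $\nu(k^A)$ times. Take $M_k=\max\{Z_k\nu(k^A),2^{2k(D-n)}\}$.
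\end{proof}

\section{Construction of the remaining coordinates}\label{secdigits}

Assume the hypotheses of Theorem~\ref{thmmain}, and put
\[
m=N-n,\qquad s=(D-n)/\alpha,\qquad\epsilon_k=\delta_{k-1}^\alpha.
\]
Then $m>n$ and $m>s$. We shall impose finitely many lower bounds on $k_0$, none affected by rescaling. We may therefore fix $k_0$, rescale so that $\diam X=\delta_{k_0-1}$, and take $g$ from Proposition~\ref{light}. The map $h$ is built in stages $k\ge k_0$.

\subsection{The weights}

Put $J_k=\lceil m^{-1}\log_2M_k\rceil$ and $K_k=\lceil\sqrt k\,\rceil$. Define $\lambda_k\in(0,1)$ and the \emph{weights} $\theta_{k,j}$ by
\[
\lambda_k^{J_k+3K_k}=\frac{\epsilon_k}{\epsilon_{k-1}}=2^{-\alpha(2k-3)},\qquad\theta_{k,j}=\epsilon_{k-1}\lambda_k^j\quad(1\le j\le J_k+3K_k).
\]
Then
\begin{equation}\label{eqratio}
1/\log_2(1/\lambda_k)\longrightarrow s/m<1,
\end{equation}
so we may assume that $\lambda_k\le\lambda$ for a fixed $\lambda<1/2$. In lexicographic order the weights decrease, each being at most $\lambda$ times its predecessor. The last weight of stage $k$ is $\epsilon_k$. Put $c_0=(1-2\lambda)/(1-\lambda)>0$. The weights that follow a weight $\theta$ sum to at most $(1-c_0)\theta$. Hence \emph{two subsums of the weights that first differ at $\theta$ are at least $c_0\theta$ apart}.

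\begin{lem}\label{cantor}
The set $\mathcal C\subseteq\R$ of all subsums of the weights has $\dim_A\mathcal C\le s/m$. Consequently $\dim_A\mathcal C^m\le s$.
\end{lem}

\begin{proof}
In a subset of diameter at most $R$, all points use the same weights greater than $R/c_0$. Points that use the same weights greater than $r$ are within $2r$ of each other. By \eqref{eqratio}, for each $\zeta>0$ the number of weights in $(r,R/c_0]$ is at most $(s/m+\zeta)\log_2(R/r)+C_\zeta$.
\end{proof}

Put $V_k=\theta_{k,J_k}$, and let $\omega_k$ be the integer power of $m+1$ with $V_k/(m+1)<\omega_k\le V_k$. Also put
\[
\Lambda_k=2mJ_k\epsilon_{k-1}/\ell_k,\qquad\Lambda_k'=16m^2(m+1)K_k2^{-K_k}.
\]
Note that $2^{3K_k}\epsilon_k\le V_k\le\epsilon_{k-1}=2^{O(k)}\epsilon_k$ and $\Lambda_k=2^{-(\alpha-1)k^2+O(k)}$. So, for large $k_0$ and all $k\ge k_0$,
\begin{gather}
\delta_{k+1}\le\ell_k,\qquad\omega_k\le\ell_k,\qquad\omega_{k+1}\le\epsilon_k\le\frac{\omega_k}{8m},\qquad c_02^{K_k}\ge10,\label{eqscales}\\
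(\Lambda_{k-1}+\Lambda_k)\omega_k\le\epsilon_k,\qquad\sum_{i\ge k_0}(\Lambda_i+\Lambda_i')\le1.\label{eqslopes}
\end{gather}

\subsection{The digits}

For each stage $k$ and coordinate $a\in\{1,\dots,m\}$ we use digits $\chi_{k,a,j}$ of two kinds. We specify their grids and cut-offs here, and their bits in the next subsection.

The \emph{coarse digits} have $1\le j\le J_k$. Put $P=mJ_k$, and assign the $P$ grids $G(\ell_k,i/P)$, $1\le i\le P$, bijectively to the pairs $(a,j)$. If $G$ is assigned to $(a,j)$, then $\chi_{k,a,j}$ is a $(G,\ell_k)$-digit with cut-off $\min\{1,2P\rho_G/\ell_k\}$.

The \emph{fine digits} use the grid $G_{k,a}=G(\omega_k,a/m)$, whose depth function we call $\rho_{k,a}$. The \emph{core} of one of its cubes is the set of points of that cube of depth at least $\omega_k/(4m)$. Consider the continuous function on $\R$ that fixes $\omega_k(\Z+a/m)$, collapses the core of each complementary interval to its midpoint, and is affine in between. Let $\pi_{k,a}$ act by this function on each coordinate of $\R^n$. It is $2m$-Lipschitz and moves points by at most $\omega_k$. Set
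\[
\tau_{k,a}=\min\{1,\,8m\,(\rho_{k,a}\circ\pi_{k+1,a})/\omega_k\}.
\]
This function is $16m^2/\omega_k$-Lipschitz and is constant on each core of $G_{k+1,a}$. It vanishes where $\rho_{k,a}=0$, by (G2), and equals $1$ on the cores of $G_{k,a}$, by \eqref{eqscales}. For $j=J_k+K_k+i$ with $1\le i\le K_k$, let $\chi_{k,a,j}$ be a $(G_{k,a},\ell_k)$-digit with cut-off
\[
\min\{1,(K_k\tau_{k,a}-i+1)_+\}.
\]

Define $S_k,T_k\colon X\to\R^m$ by their coordinates
\[
S_k^a=\sum_{j=1}^{J_k}\theta_{k,j}\chi_{k,a,j},\qquad T_k^a=\sum_{j=J_k+K_k+1}^{J_k+2K_k}\theta_{k,j}\chi_{k,a,j}.
\]
Put $S_k=T_k=0$ for $k<k_0$, and
\[
h_k=S_k+T_k,\qquad h=\sum_kh_k,\qquad f=(g,h)\colon X\to\R^N.
\]

\begin{lem}\label{basic}
For any choice of bits, the following hold.
\begin{enumerate}[(a)]
\item The sum of $\theta\Lip\psi$ over the terms $\theta w\cdot(\psi\circ g)$ of $S_k^a$ is at most $\Lambda_k$. For $T_k^a$ it is at most $\Lambda_k'$.
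\item If $H$ is a sum of some of the maps $S_i,T_i$ with $i\le k$, then $\diam H(\Gamma)\le\diam g(\Gamma)$ for every $\ell_k$-chain $\Gamma$.
\item $T_k$ takes values in $[0,V_k]^m$, and $\sum_{i>k}h_i$ takes values in $[0,\epsilon_k]^m$.
\item At each $z\in\R^n$, at most $n+m$ cut-offs of stage $k$ take a value outside $\{0,1\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The weights of stages $k$ and later sum to at most $\epsilon_{k-1}$. Those in $T_k^a$ sum to at most $2^{-K_k}V_k$. This gives (a) and (c). Part (b) follows from (a), \eqref{eqslopes} and Lemma~\ref{digit}. In (d), there are at most $n$ such coarse cut-offs by (G1), and at most one such fine cut-off for each $a$.
\end{proof}

\subsection{The bits}

Suppose that the bits of the stages before $k$ have been chosen. Call the $(G_{k,a},\ell_k)$-sheets simply \emph{$a$-sheets}. They have diameter at most $\delta_k$. The \emph{core} $W^\circ$ of an $a$-sheet $W$ is the part of $W$ that $g$ maps into the core of its cube. Whenever $W^\circ$ is non-empty, mark a point $x_W\in W^\circ$.

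Two distinct $a$-sheets $W,W'$ with non-empty cores are \emph{neighbours} if they lie over the same cube and $d(x_W,x_{W'})\le2\delta_{k-1}$. By \eqref{eqcount}, a sheet has at most $M_k$ neighbours. Put $F_k=h_{k-1}+S_k$. Neighbours \emph{clash} if
\[
|F_k(x_W)-F_k(x_{W'})|\le4V_k.
\]
The coarse digits will leave only a few clashes, and the fine digits will resolve them.

\begin{lem}\label{fewclashes}
The coarse bits of stage $k$ can be chosen so that, for every $a$, each $a$-sheet clashes with fewer than $2^{K_k}$ others.
\end{lem}

\begin{proof}
Choose the value of each coarse bit on each of its sheets by an independent fair coin toss. Fix $x\in X$. By (G1), all but at most $n$ coarse cut-offs equal $1$ at $g(x)$. Condition on the exceptional bits. Then $S_k(x)$ is uniform on a set of at least $2^{mJ_k-n}\ge2^{-n}M_k$ points, any two of which are at least $c_0V_k$ apart. Hence, for all $v\in\R^m$,
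\begin{equation}\label{eqanti}
\mathbb P(|S_k(x)-v|\le4V_k)\le C_1/M_k,\qquad C_1=2^n(1+8/c_0)^m.
\end{equation}
The values of $S_k$ on a $\delta_k$-separated set are independent, since no two of its points share a sheet.

Let $p=k^3$, and suppose that $W$ clashes with more than $p\nu(k^A)$ sheets. Their marked points are $\ell_k$-separated, so a ball of radius $\delta_k$ contains at most $\nu(k^A)$ of them. We can therefore select $p$ of these points which, together with $x_W$, are $\delta_k$-separated. There are at most $M_k^p/p!$ possible selections. Conditioning on $S_k(x_W)$ and using \eqref{eqanti}, we see that the probability of having so many clashes is at most
\[
\frac{M_k^p}{p!}\Big(\frac{C_1}{M_k}\Big)^p=\frac{C_1^p}{p!}\le2^{-k^3}
\]
for large $k$. The number of $a$-sheets, over all $a$, is at most $m(2+1/\omega_k)^n\nu(1/\ell_k)=2^{O(k^2)}$. So, for large $k_0$, some choice leaves every sheet with at most $k^3\nu(k^A)$ clashes. This number is bounded by a power of $k$, so it is less than $2^{K_k}$ when $k_0$ is large.
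\end{proof}

Fix such a choice. On the core of an $a$-sheet $W$, the function $T_k^a$ is a constant $t(W)$. By choosing the fine bits on $W$, we can make $t(W)$ any one of $2^{K_k}$ numbers, and these are at least $c_0\theta_{k,J_k+2K_k}\ge c_02^{K_k}\epsilon_k\ge10\epsilon_k$ apart. Treat the $a$-sheets one at a time, choosing $t(W)$ so that
\begin{equation}\label{eqfine}
|F_k^a(x_W)+t(W)-F_k^a(x_{W'})-t(W')|\ge5\epsilon_k\quad\text{whenever $W$ and $W'$ clash.}
\end{equation}
Each earlier sheet that clashes with $W$ excludes at most one value of $t(W)$, so Lemma~\ref{fewclashes} leaves a value available. On sheets with empty core, set the fine bits to zero. This completes stage $k$, and with it the definition of $f$.

\section{Properties of the embedding}\label{secprops}

\subsection{Separation}

\begin{prop}\label{separation}
If $k\ge k_0$ and $\delta_k<d(x,y)\le\delta_{k-1}$, then
\[
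\epsilon_k\le|f(x)-f(y)|\le|g(x)-g(y)|+\epsilon_{k-2}.
\]
\end{prop}

\begin{proof}
Put $H=\sum_{i\le k-2}h_i$. Either $H=0$ or $\delta_{k-1}\le\ell_{k-2}$, so Lemma~\ref{basic}(b) gives
\begin{equation}\label{eqold}
|H(x)-H(y)|\le|g(x)-g(y)|\quad\text{whenever }d(x,y)\le\delta_{k-1}.
\end{equation}
The upper bound now follows from Lemma~\ref{basic}(c).

For the lower bound we may assume that $|g(x)-g(y)|<\epsilon_k$. Then $H$ and $\sum_{i>k}h_i$ each change by at most $\epsilon_k$ from $x$ to $y$. So it suffices to prove
\begin{equation}\label{eqgoal}
|(F_k+T_k)(x)-(F_k+T_k)(y)|\ge3\epsilon_k.
\end{equation}
Since $m>n$, (G1) provides $a$ with $\rho_{k,a}(g(x))\ge\omega_k/(2m)$. By \eqref{eqscales}, $g(x)$ and $g(y)$ lie in the core of one cube of $G_{k,a}$. Thus $x\in W^\circ$ and $y\in(W')^\circ$ for $a$-sheets $W,W'$ over that cube. Sheets have diameter at most $\delta_k$, so $W$ and $W'$ are distinct and are neighbours. Any two points of one of these sheets are joined by an $\ell_k$-chain whose image under $g$ has diameter at most $\omega_k$.

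Suppose that $W$ and $W'$ do not clash. By Lemma~\ref{basic}(b), $F_k$ varies by at most $\omega_k\le V_k$ on each of them. Also $T_k$ varies by at most $V_k$ on $X$. The left side of \eqref{eqgoal} is therefore at least $4V_k-3V_k\ge3\epsilon_k$.

Suppose that they clash. We claim that $T_{k-1}^a$ is constant on $W^\circ$. This is trivial if $k=k_0$. Otherwise, $W$ lies in a single $(G_{k-1,a},\ell_{k-1})$-sheet by (G2), and $\tau_{k-1,a}\circ g$ is constant on $W^\circ$, which proves the claim. Next, by Lemmas~\ref{digit} and~\ref{basic}(a), $S_{k-1}^a+S_k^a$ varies by at most $(\Lambda_{k-1}+\Lambda_k)\omega_k\le\epsilon_k$ on $W$. Hence $|F_k^a(x)-F_k^a(x_W)|\le\epsilon_k$, and likewise for $y$ and $W'$. Now \eqref{eqfine} gives \eqref{eqgoal}.
\end{proof}

\subsection{H\"older estimates and Hausdorff dimension}

We state the next lemma so that it also serves for Theorem~\ref{thmhilbert}.

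\begin{lem}\label{conclude}
Let $\diam X=\delta_{k_0-1}$, let $g\colon X\to\R^n$ be $1$-Lipschitz, and let $f$ map $X$ to a normed space. Suppose that
\[
\epsilon_k\le|f(x)-f(y)|\le C(|g(x)-g(y)|+\epsilon_{k-2})
\]
whenever $k\ge k_0$ and $\delta_k<d(x,y)\le\delta_{k-1}$. Then a positive multiple of $f$ satisfies \eqref{eqholder} and \eqref{eqhaus}.
\end{lem}

\begin{proof}
The lower bound in \eqref{eqholder} holds because $\epsilon_k\ge d(x,y)^\alpha$. If $1\le\beta<\alpha$, then $\epsilon_{k-2}/\delta_k^\beta=2^{\beta k^2-\alpha(k-3)^2}$ is bounded. So
\[
|f(x)-f(y)|\le C_\beta\big(|g(x)-g(y)|+d(x,y)^\beta\big).
\]
Taking $\beta=1$ shows that $f$ is Lipschitz.

If $\diam U\le r\le1$, then $g(U)$ is covered by at most $(2r^{1-\beta})^n$ cubes of side $r^\beta$. Hence $f(U)$ is covered by as many sets of diameter at most $2C_\beta r^\beta$. For $e>\dim_HE$ and $e'=n+(e-n)/\beta$, the sum of the $e'$th powers of these diameters is at most a constant times $r^e$. Applying this to covers of $E$ gives $\dim_Hf(E)\le e'$. Finally let $e\to\dim_HE$ and $\beta\to\alpha$.
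\end{proof}

\subsection{Assouad dimension}

\begin{prop}\label{assouad}
The map $f$ of Section~\ref{secdigits} satisfies $\dim_Af(X)\le n+s$.
\end{prop}

\begin{proof}
Let $0<r<R$, and let $E\subseteq X$ have $\diam f(E)\le R$. Let $k\ge k_0$ be least with $\epsilon_k\le R$. Then $\diam E\le\delta_{k-1}$. This follows from Proposition~\ref{separation} if $k>k_0$, and from our normalisation if $k=k_0$. Let $k'\ge k$ be least with $\epsilon_{k'}\le r$. If $k'>k$, then $R/r\ge\epsilon_k/\epsilon_{k'-1}\ge2^{(k'-k-1)^2}$. So in all cases
\begin{equation}\label{eqstages}
k'-k\le1+\sqrt{\log_2(R/r)}.
\end{equation}

Split $E$ into at most $(2R/r)^n$ parts $E'$ with $\diam g(E')\le r$. Fix a part and a point $x_0$ in it. For $x\in E'$, define $\tilde h(x)$ by making three changes to the series for $h(x)$:
\begin{itemize}
\item replace $\sum_{i\le k-2}h_i(x)$ by $\sum_{i\le k-2}h_i(x_0)$;
\item in stages $k-1,\dots,k'$, evaluate the cut-offs at $g(x_0)$ in place of $g(x)$;
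\item delete the stages after $k'$.
\end{itemize}
Each change costs at most $r$, by \eqref{eqold}, Lemma~\ref{basic}(a) with \eqref{eqslopes}, and Lemma~\ref{basic}(c) respectively. Thus $|\tilde h-h|\le3r$ on $E'$, and $\diam\tilde h(E')\le7R$.

In stages $k-1,\dots,k'$, the digits whose cut-offs equal $0$ or $1$ at $g(x_0)$ together contribute a point of $\mathcal C^m$ to $\tilde h(x)$. By Lemma~\ref{basic}(d), there are at most $(n+m)(k'-k+2)$ other digits in these stages, and each contributes one of two values. So $\tilde h(E')$ lies in $2^{(n+m)(k'-k+2)}$ translates of $\mathcal C^m$. By \eqref{eqstages}, this number is at most $C_\zeta(R/r)^\zeta$ for any $\zeta>0$.

Lemma~\ref{cantor} now covers $\tilde h(E')$ by $C_\zeta'(R/r)^{s+2\zeta}$ sets of diameter at most $r$. Hence $f(E)$ is covered by $2^nC_\zeta'(R/r)^{n+s+2\zeta}$ sets of diameter at most $7r$.
\end{proof}

\subsection{Proofs of the embedding theorems}

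\begin{proof}[Proof of Theorem~\ref{thmmain}]
Combine Proposition~\ref{separation}, Lemma~\ref{conclude} and Proposition~\ref{assouad}, noting that $n+s=q$. Restoring the original scale of $X$, or passing to the Euclidean norm, changes only the constant $c$ and the multiple of $f$ that we take.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cormain}]
Take $D=\max\{n,\dim_AX\}$ and $\alpha$ so large that $n+(D-n)/\alpha<\min\{q,2n+1\}$. A compact locally self-similar space is doubling \cite{Col}, and its capacity dimension equals its topological dimension \cite[Corollary 1.2]{BL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmhilbert}]
Fix a large $k_0$, rescale so that $\diam X=\delta_{k_0-1}$, and take $g$ from the first part of Proposition~\ref{light}. As before, $\epsilon_k=\delta_{k-1}^\alpha$. For $k\ge k_0$ and $1\le a\le n+1$, let $G=G(\ell_k,a/(n+1))$ and $\psi_{k,a}=\min\{1,2(n+1)\rho_G/\ell_k\}$. The coordinates of $f$ are the functions
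\[
\epsilon_k\mathbf 1_W\cdot(\psi_{k,a}\circ g),
\]
one for each $k$, $a$ and $(G,\ell_k)$-sheet $W$. Each is $\epsilon_k$ times a digit, and at most $n+1$ coordinates of a given stage are non-zero at any point.

Let $\delta_k<d(x,y)\le\delta_{k-1}$. By (G1), $\psi_{k,a}(g(x))=1$ for some $a$. The corresponding sheet through $x$ misses $y$, so $|f(x)-f(y)|\ge\epsilon_k$. Applying Lemma~\ref{digit} to the stages $i\le k-2$, for which $\delta_{k-1}\le\ell_i$, gives
\[
|f(x)-f(y)|\le4(n+1)^2|g(x)-g(y)|\sum_{k_0\le i\le k-2}\frac{\epsilon_i}{\ell_i}+2(n+1)\sum_{i\ge k-1}\epsilon_i.
\]
Since $\alpha>1$, the series $\sum\epsilon_i/\ell_i$ converges. So Lemma~\ref{conclude} applies.
\end{proof}

\section{A Cantor set of cubes}

The dimension bound in Theorem~\ref{thmsharp} comes from Colvin's argument for the product of a Cantor set and a cube \cite{Col}. We use a slightly larger Cantor set so as to exclude the endpoint $N=q$.

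\begin{proof}[Proof of Theorem~\ref{thmsharp}]
Let $\Sigma$ be the $n$-skeleton of a Euclidean $(2n+2)$-simplex. As a finite union of $n$-simplices, it has Assouad and capacity dimension $n$; see \cite[Section 2]{LS}. By the van Kampen--Flores theorem \cite[Theorem 5.1.1]{Mat}, it has no topological embedding in $\R^{2n}$. If $D=n$, take $X=\Sigma$, and recall that Hausdorff dimension is at least topological dimension \cite[Theorem VII 2]{HW}.

Now let $e=D-n>0$. Give $K=\{0,1\}^{\mathbb N}$ the ultrametric in which sequences that first differ in place $j\ge1$ are at distance $t_j=(j2^{-j})^{1/e}$. Let $I=[0,1]$, and let $X$ be the disjoint union of $\Sigma$ and $K\times I^n$, placed a large constant distance apart. Products of balls of $K$ with the open cubes of $n+1$ shifted grids show, by (G1), that $K\times I^n$ has capacity dimension at most $n$. So $X$ has capacity dimension $n$. For $i\le j$ we have $2^{j-i}\le(1+j-i)(t_i/t_j)^e$, which gives $\dim_AK\le e$ and $\dim_AX\le D$. Equality follows by applying the bound below to the identity map, with $\alpha=1$.

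Let $\mu$ be the fair coin-tossing measure on $K$. A set whose points first disagree in place $j$ has diameter $t_j$ and measure at most $2^{1-j}=2t_j^e/j$. Hence sets of diameter at most $t$ have measure $o(t^e)$ as $t\to0$.

Fix $x\in K$, and let $A_i$ be the face of $I^n$ on which the $i$th coordinate vanishes. Define a $1/c$-Lipschitz map $\Psi\colon Y\to I^n$ by
\[
\Psi_i(y)=\min\{1,\dist(y,f(\{x\}\times A_i))/c\}.
\]
The continuous map $\Psi\circ f(x,\cdot)$ sends each face of $I^n$ into itself, so it is onto by the Poincar\'e--Miranda theorem. Comparing volumes, every countable cover of $f(\{x\}\times I^n)$ by non-empty sets $U$ satisfies $\sum(\diam U)^n\ge c^n$, where $0^0=1$.

Let $\{U_i\}$ be a countable cover of $f(K\times I^n)$ by sets of diameter at most $\delta$. Let $E_i$ be the closure of the projection of $f^{-1}(U_i)\cap(K\times I^n)$ to $K$. Then $\diam E_i\le(c^{-1}\diam U_i)^{1/\alpha}$. Integrating the previous bound over $x$ gives
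\[
c^n\le\sum_i(\diam U_i)^n\mu(E_i)\le o(1)\sum_i(\diam U_i)^{q}\qquad(\delta\to0).
\]
So the compact set $f(X)$ has infinite Hausdorff $q$-measure. Therefore $\dim_Hf(X)\ge q$, and $f(X)$ cannot lie in $\R^N$ with $N\le q$. The copy of $\Sigma$ excludes $N\le2n$.
\end{proof}

\section{Power capacity dimension}

We finish with Theorem~\ref{thmchar}. Corollary~\ref{cormain} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is immediate.

\begin{proof}[Proof that (d) implies (a)]
Both conditions in (a) are H\"older invariant, so assume $\overline{\dim}_BX<e<n+1$. Fix $\kappa$ with $\kappa(n+1-e)>(e+1)(n+1)$. Let $r$ be small and put $\ell=r^\kappa$. Cover $X$ by at most $r^{-e}$ balls $B(x_i,r/4)$, and by at most $\ell^{-e}$ balls $B(y,\ell)$, $y\in Y$.

Choose independent radii $R_i$, uniform in $[r/4,r/3]$. Say that $i$ \emph{cuts} $y$ if $|d(x_i,y)-R_i|\le2\ell$. This has probability at most $48\ell/r$. The probability that some $y\in Y$ is cut by $n+1$ indices is thus at most $\ell^{-e}(48r^{-e-1}\ell)^{n+1}<1$. Fix radii for which this does not happen, and partition $X$ into the sets
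\[
E_i=B(x_i,R_i)\setminus\bigcup_{j<i}B(x_j,R_j).
\]
If $i$ does not cut $y$, then $B(x_i,R_i)$ either contains or misses $B(y,2\ell)$. So $B(y,2\ell)$ meets $E_i$ for at most one such $i$. Hence every ball of radius $\ell$ meets at most $n+1$ of the $E_i$.

It remains to introduce colours, by a standard argument. Put $t=\ell/(n+1)$ and $I_j(x)=\{i:E_i\cap B(x,jt)\ne\emptyset\}$ for $0\le j\le n+1$. These sets are nested and non-empty, and have at most $n+1$ elements. So the sets
\[
X_{j,I}=\{x:I_j(x)=I_{j+1}(x)=I\}\qquad(0\le j\le n)
\]
cover $X$. They have diameter at most $2r/3+2\ell$. If $x\in X_{j,I}$, $y\in X_{j,I'}$ and $d(x,y)\le t$, then $I=I_j(x)\subseteq I_{j+1}(y)=I'$, and by symmetry $I=I'$. The open $t/2$-neighbourhoods of the $X_{j,I}$, coloured by $j$, therefore form an $(n,t/3,r)$-cover. Finally, $t/3\ge r^{\kappa+1}$ for small $r$.
\end{proof}

\begin{proof}[Proof that (a) implies (b)]
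\emph{A light map.} Choose $\kappa\ge1$ so that there are $(n,2r^\kappa,r)$-covers for small $r$. Take $u^r$ from Lemma~\ref{bumps} with $\ell=r^\kappa$. Let $r_1$ be small, put $r_{k+1}=r_k^{4\kappa}$, and define
\[
g=\sum_{k\ge1}r_k^{1/2}u^{r_k};
\]
compare \cite{Dav}. The terms before the $k$th have a $2r_k^{-1/4}$-Lipschitz sum. The terms after it have a sum with values in $[0,2r_k^2]^n$. In particular, $d(x,y)\le r_k$ implies $|g(x)-g(y)|\le2r_k^{1/2}$.

The map $g$ is $(r_k^\kappa,r_k)$-light. Otherwise, passing to a subchain, we find an $r_k^\kappa$-chain $\Gamma$ with $r_k<\diam\Gamma\le2r_k$ and $\diam g(\Gamma)\le r_k$. Then
\[
r_k^{1/2}\diam u^{r_k}(\Gamma)\le r_k+4r_k^{3/4}+2r_k^2<r_k^{1/2},
\]
contrary to Lemma~\ref{bumps}(b).

\emph{The new space.} Now let $\ell_k$ denote the largest integer power of $n+2$ not exceeding $r_k^\kappa$, and let $G_{k,a}=G(\ell_k,a/(n+1))$ for $1\le a\le n+1$. Since $\overline{\dim}_BX<\infty$, the $(G_{k,a},\ell_k)$-sheets over each cube can be labelled by distinct binary words of a common length $j_k=O(\log(1/r_k))$.

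For each $a$, concatenate the labels of the sheets containing $x$, for $k=1,2,\dots$. This gives bits $w_{a,1}(x),w_{a,2}(x),\dots$. If the $j$th bit comes from stage $k$, put
\[
\psi_{a,j}=2^{-j}\rho_{G_{k,a}},\qquad\chi_{a,j}=w_{a,j}\cdot(\psi_{a,j}\circ g).
\]
These cut-offs are $1$-Lipschitz, and $\psi_{a,j+1}\le\psi_{a,j}/2$ by (G2). Define $F=(g,(\chi_{a,j})_{a,j})\colon X\to\ell^\infty$.

\emph{The map $F$ is bi-H\"older.} If $d(x,y)\le\ell_k$, then Lemma~\ref{digit} gives
\[
|F(x)-F(y)|\le\max\{|g(x)-g(y)|,\ell_{k+1}\}\le2r_k^{1/2}.
\]
Suppose instead that $d(x,y)>r_k$, and put $t=\ell_k/(4n+4)$. By (G1), either $|g(x)-g(y)|\ge t$, or $g(x)$ and $g(y)$ both have depth at least $t$ in one cube of some $G_{k,a}$. In the second case $x$ and $y$ lie in different sheets over that cube, so their labels differ. In both cases
\[
|F(x)-F(y)|\ge2^{-(j_1+\dots+j_k)}t\ge r_k^C,
\]
with $C$ independent of $k$. The logarithms of $r_k,r_{k+1},\ell_k,\ell_{k+1}$ are all comparable, so $F$ is bi-H\"older.

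\emph{The image is doubling.} Let $\diam F(E)\le R$. Split $E$ into $4^n$ parts, on each of which $g$ varies by at most $R/4$. Fix a part and a value $z$ of $g$ on it. If $\psi_{a,j}(z)>2R$, then $w_{a,j}$ is constant on the part. If $\psi_{a,j}(z)\le R/4$, then $0\le\chi_{a,j}\le R/2$ on the part. For each $a$, at most three indices $j$ remain. Splitting according to their bits, we cover $F(E)$ by $4^n8^{n+1}$ sets of diameter at most $R/2$.

\emph{The image has capacity dimension at most $n$.} Let $r>0$ and $\ell=r/(4n+4)$. For each cube $Q$ of $G(r,a/(n+1))$, take the $\ell$-components of $F(g^{-1}(\operatorname{int}Q))$ and give them colour $a-1$. They are open in $F(X)$, and distinct sets of one colour are disjoint. By (G1), each ball of radius $\ell$ in $F(X)$ lies in one of them.

On such a component, each coordinate $\chi_{a,j}$ takes values in the union of $\{0\}$ and an interval of length $r$. It changes by at most $\ell$ at each step of an $\ell$-chain, so it varies by at most $r+\ell$ on the component. We have therefore found an $(n,\ell,2r)$-cover of $F(X)$.
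\end{proof}

\end{document}
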